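# Sharp Santaló and Mahler inequalities for the polarity transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the sharp Blaschke–Santaló inequality for the scaled polarity transform $\mathcal A_\alpha$ on even functions, in every dimension and for every $\alpha>0$. Up to linear maps, the maximizers are radial and self-polar, and they are given by an explicit differential equation. For $\alpha\ge2(n+1)^2$ we obtain the sharp form of both inequalities of Gilboa, Segal and Slomka for centered functions. For the unscaled transform, the even maximizer is unique up to linear maps, and for $n\ge2$ the minimizers are exactly the indicators of the convex bodies of minimal volume product.

## 1. Introduction

Let $\mathcal C$ be the class of lower semicontinuous convex functions $\varphi:\mathbb R^n\to[0,\infty]$ with $\varphi(0)=0$ and $0<\int e^{-\varphi}<\infty$. For $\alpha>0$ put
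$$\mathcal A_\alpha\varphi(\zeta)=\inf\{s>0:\langle\xi,\zeta\rangle\le1+s\varphi(\xi)/\alpha\ \text{ for all }\xi\},\qquad P_\alpha(\varphi)=\int e^{-\varphi}\int e^{-\mathcal A_\alpha\varphi}.$$
The map $\mathcal A_\alpha=\alpha\mathcal A_1$ is an involution, and $\mathcal A_1$ is the polarity transform of [AM]. Call $\varphi$ *centered* if $e^{-\varphi}$ has barycenter $0$. Write $\omega_n=|B_2^n|$. Let $m_n$ be the minimum of $|K||K^\circ|$ over convex bodies with $0$ in the interior, and $m_n^{\rm sym}$ the minimum over origin-symmetric ones.

### Previous results

Artstein-Avidan and Slomka [AS] proved $c^n\omega_n^2\le P_1(\varphi)\le(1+C/n)\,n!^2\omega_n^2$ for even $\varphi$. They noted that maximizers are rotationally invariant up to linear maps (see also [DMR]), and raised the question whether a maximizer is self-polar. Li [L] proved that extremizers exist.

Gilboa, Segal and Slomka [GSS, Theorem 1.3] proved that for centered $\varphi$,
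$$c^n\,n!\,\alpha^{-n}\le P_\alpha(\varphi)\le(2\pi)^n/n!\qquad\text{if }\alpha\ge\rho_n(n+2)^2,\tag{1}$$
where $\rho_n\to0.1619\ldots$. For smaller $\alpha>1$ their upper bound is $Cn^{3/2}e^{2\alpha/n}(2\pi)^nn!\,\alpha^{-n}$. For even $\varphi$ their proof gives $P_\alpha(\varphi)\le\omega_n^2\sum_k\binom nk k!^2\alpha^{-k}$. They list the form of the maximizers and minimizers of $P_1$ as an open problem.

In September 2026 Artstein-Avidan [A] solved the even maximization problem with $e^{-\varphi}$ replaced by $(1+\varphi)^{-n-1}$. She recorded that the sharp constant and the extremizers for $e^{-\varphi}$ were still unknown.

The preprints [O] announce Mahler's conjectures, $m_n^{\rm sym}=4^n/n!$ and $m_n=(n+1)^{n+1}/n!^2$, with Hanner polytopes and simplices as the extremizers. Together with [FM, FS, GSS] they give, for even $\varphi$, the bound $P_1\ge(1-C/n)4^n/n!$ and the sharp value $c=4$ in (1). Our proofs do not use [O].

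### New results

A *critical curve* is an even $C^2$ function $y:\mathbb R\to\mathbb R$ such that $|y'|<1$, $y(x)-x\to0$ as $x\to+\infty$, and
$$\frac{y''}{1-y'^2}=1-\frac{n\,(y-xy')}{\alpha+y^2-x^2}.\tag{2}$$
Such a curve satisfies $y>|x|$ and is determined by the number $y(0)$. Define
$$\ell(y)=\int_{\mathbb R}e^{-y}\Big(1+\frac{y^2-x^2}{\alpha}\Big)^{n/2}\sqrt{1-y'^2}\,dx .$$
Define $u_y$ on $(0,\infty)$ and $\varphi_y$ on $\mathbb R^n$ by
$$u_y(y+x)=e^{x/n}\Big(1+\frac{y^2-x^2}\alpha\Big)^{1/2}\Big(\frac{1-y'}{1+y'}\Big)^{1/(2n)},\qquad\varphi_y(\xi)=\inf\{t>0:|\xi|\le u_y(t)\}.\tag{3}$$

**Theorem 1.** Let $n\ge1$ and $\alpha>0$.

(a) Critical curves exist, and the maximum $M=M_n(\alpha)$ of $\ell(y)^2$ over them is attained. Every even $\varphi\in\mathcal C$ satisfies
$$P_\alpha(\varphi)\le M\omega_n^2.$$
Equality holds if and only if $\varphi=\varphi_y\circ\Lambda$, where $\Lambda\in GL(n)$ and $y$ is a critical curve with $\ell(y)^2=M$. Moreover $\mathcal A_\alpha\varphi_y=\varphi_y$.

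(b) If $\alpha\le\max(1,n/2)$ or $\alpha\ge2(n+1)^2$, there is exactly one critical curve.

**Theorem 2.** Let $\varphi\in\mathcal C$ be centered. If $\alpha\ge2(n+1)^2$, then $P_\alpha(\varphi)\le M\omega_n^2$, with the equality cases of Theorem 1. For every $\alpha>0$ we have $P_\alpha(\varphi)\le eM\omega_n^2$.

For the lower bounds, put
$$\gamma(r)=\int_0^rnz^{n-1}e^{-z}dz,\qquad\alpha_n=\sup_{r>0}r^2\big[(n!/\gamma(r))^{2/n}-1\big].$$

**Theorem 3.** Let $n\ge2$ and $\varphi\in\mathcal C$. Let $m=m_n^{\rm sym}$ if $\varphi$ is even, and $m=m_n$ otherwise.

(a) If $\alpha\le\max(1,n/11)$, then $P_\alpha(\varphi)\ge m$. Equality holds if and only if $e^{-\varphi}$ is the indicator of a body $K$ with $|K||K^\circ|=m$.

(b) If $\alpha>\alpha_n$, then $P_\alpha(\varphi)\ge m\,n!^2\alpha^{-n}$. Equality holds if and only if $\varphi$ is the gauge of such a body. Moreover $\alpha_n<2(n+1)^2$ and $\limsup\alpha_n/n^2\le0.1619\ldots$.

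If $K$ attains $m_n$, then $0$ is the Santaló point of $K^\circ$, so $K$ and its gauge are centered. Hence for $n\ge2$ and $\alpha\ge2(n+1)^2$ the sharp form of (1) is
$$m_n\,n!^2\alpha^{-n}\le P_\alpha(\varphi)\le M_n(\alpha)\,\omega_n^2 .$$
In this range $M\le1+2n/\alpha$ (see the end of Section 3), whereas the upper bound in (1) is asymptotic to $\sqrt{\pi n/2}\,\omega_n^2$. With [O], the left side equals $(n+1)^{n+1}\alpha^{-n}$, and the minimum of $P_1$ on even functions equals $4^n/n!$.

Given [O], the even constant in Theorem 3(b) already follows from the results above. The non-even constant is new. Outside the stated ranges of $\alpha$ we do not settle uniqueness, the exact centered maximum, or the exact minimum.

The reduction to a one-dimensional problem and the path functional $\ell$ have counterparts in [A]. There the problem is solved through a conservation law, which the exponential weight destroys. We use a reflection argument and maximum principles instead.

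## 2. Preliminaries

We use the Blaschke–Santaló inequality [MP]. If $z$ is the Santaló point or the barycenter of a convex body $D$, then $|D||(D-z)^\circ|\le\omega_n^2$, with equality only for ellipsoids.

Put $c(t,s)=1+ts/\alpha$ and $I(u)=\int_0^\infty u(t)^ne^{-t}dt$. A *profile* is a positive concave function on $(0,\infty)$. Every profile satisfies
$$u(r)\min(1,t/r)\le u(t)\le u(r)\max(1,t/r).\tag{4}$$

For $\varphi\in\mathcal C$ write $\psi=\mathcal A_\alpha\varphi$, $K_t=\{\varphi\le t\}$ and $L_s=\{\psi\le s\}$, where $t,s>0$. The $K_t$ are convex bodies. By the definition of $\mathcal A_\alpha$ and the convexity of $\varphi$,
$$L_s=\bigcap_{t>0}c(t,s)K_t^\circ\ \supset\ K_{\alpha/s}^\circ.\tag{5}$$
If $0$ lies on the boundary of the $K_t$, then $P_\alpha(\varphi)=\infty$ and $\varphi$ is not centered, so we may exclude this case. Then all $K_t$ and $L_s$ are convex bodies with $0$ in the interior, and $\varphi,\psi$ play symmetric roles.

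Let $u_\theta(t)$ and $v_\theta(s)$ be the radial functions of $K_t$ and $L_s$ in the direction $\theta\in S^{n-1}$. These are profiles. So are the support function $t\mapsto h_{K_t}(\theta)$ and, by Brunn–Minkowski, $t\mapsto|K_t|^{1/n}$. If $\sigma$ is the uniform probability measure on the sphere, then
$$\int e^{-\varphi}=\int_0^\infty|K_t|e^{-t}dt=\omega_n\int I(u_\theta)\,d\sigma(\theta).\tag{6}$$

## 3. Proof of Theorem 1(a)

A pair $(u,v)$ of positive continuous functions on $(0,\infty)$ is *admissible* if $u(t)v(s)\le c(t,s)$ for all $t,s$. Write $v^c(t)=\inf_sc(t,s)/v(s)$. This function is concave, being an infimum of affine functions.

**Lemma 4.** Let $S$ be a continuous decreasing involution of $(0,\infty)$, and let $u>0$ be a $C^1$ function with
$$u(t)u(S(t))=c(t,S(t)),\qquad\frac{u'(t)}{u(t)}=\frac{S(t)}{\alpha+tS(t)}.\tag{7}$$
Then $u^c=u$. In particular $u$ is a profile and $(u,u)$ is admissible.

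*Proof.* For fixed $s$, the derivative of $t\mapsto\log(u(t)/c(t,s))$ has the sign of $S(t)-s$. So $u(t)/c(t,s)$ is maximal at $t=S(s)$, where it equals $1/u(s)$. ∎

Let $y$ be a critical curve and $u=u_y$. The points $(t,s)=(y+x,y-x)$ form the graph of a decreasing involution $S$ of $(0,\infty)$. The first identity in (7) follows from (3) and the evenness of $y$. The second follows from (2), since
$$\frac d{dx}\log u(t)=\frac1n+\frac{yy'-x}{\alpha+ts}-\frac{y''}{n(1-y'^2)}=\frac{s(1+y')}{\alpha+ts}.$$
By Lemma 4 and (5), $\varphi_y\in\mathcal C$ and $\mathcal A_\alpha\varphi_y=\varphi_y$.

Formula (3) also gives $I(u)=\ell(y)$ and $u(t)^ne^{-t}=-S'(t)u(s)^ne^{-s}$. Thus $S$ preserves the probability measure
$$d\mu_y=u^ne^{-t}dt/I(u).$$
From $\mu_y(0,S(t))=\mu_y(t,\infty)$ and (4) we get $S(t)^{n+1}=O(t^ne^{-t})$ as $t\to\infty$. With (7), this gives
$$tS(t)\to0\ \text{ as }t\to0\text{ or }\infty,\qquad u(\infty)<\infty,\qquad u(0+)\,u(\infty)=1.\tag{8}$$

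**Proposition 5.** The supremum $M$ of $I(u)I(v)$ over admissible pairs is attained. Every maximizing pair has the form $(\lambda u_y,u_y/\lambda)$, with $\lambda>0$ and $y$ a critical curve. Consequently $M=\max\ell(y)^2$.

*Proof. Existence.* An admissible pair $(u,v)$ is dominated by the admissible pair of profiles $(u^{cc},u^c)$. So there is a maximizing sequence of pairs of profiles, which we normalize by $u(1)=v(1)\le c(1,1)^{1/2}$. Concavity, (4) and dominated convergence give a maximizing limit. It is nonzero because $M\ge1$. Any maximizing pair satisfies $u=v^c$ and $v=u^c$. Fix one.

*First variation.* For each $t$, the function $s\mapsto v(s)/c(t,s)$ extends continuously to $[0,\infty]$ and has maximum $1/u(t)$. If $s$ is a maximum point, then $u(r)\le u(t)(\alpha+rs)/(\alpha+ts)$ for all $r$, with the limiting meaning when $s=\infty$. So wherever $u$ is differentiable, the maximum point is unique and equals
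$$S(t)=\frac{\alpha u'(t)}{u(t)-tu'(t)}\in[0,\infty].$$
By concavity of $u$, this is nonincreasing in $t$.

Let $\mu,\nu$ be the probability measures proportional to $u^ne^{-t}dt$ and $v^ne^{-s}ds$. For $g\in C[0,\infty]$ consider the admissible pair $v_\varepsilon=ve^{\varepsilon g}$, $u_\varepsilon=v_\varepsilon^c$. We have $|\log(u_\varepsilon/u)|\le|\varepsilon|\|g\|_\infty$. Uniqueness of the maximum point gives $\partial_\varepsilon\log u_\varepsilon(t)|_{\varepsilon=0}=-g(S(t))$ for almost every $t$. Maximality therefore yields $\int g\circ S\,d\mu=\int g\,d\nu$.

Thus $S$ agrees almost everywhere with the decreasing $C^1$ diffeomorphism of $(0,\infty)$ defined by $\mu(0,t)=\nu(S(t),\infty)$. By continuity, $u$ and $v$ are $C^1$, and for all $t$, with $s=S(t)$,
$$u(t)v(s)=c(t,s),\quad\frac{u'(t)}{u(t)}=\frac s{\alpha+ts},\quad\frac{v'(s)}{v(s)}=\frac t{\alpha+ts},\quad-S'(t)=\frac{I(v)}{I(u)}\frac{u(t)^ne^{-t}}{v(s)^ne^{-s}}.\tag{9}$$
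The third identity follows from the first two by differentiation.

*Reflection.* Let $\tau$ be the fixed point of $S$. Rescale the pair so that $u(\tau)=v(\tau)$. Let $\tilde u$ equal $u$ on $(0,\tau]$ and $v$ on $[\tau,\infty)$, and define $\tilde v$ with $u,v$ exchanged.

By (9), $\tilde u$ satisfies (7) for the involution equal to $S$ on $(0,\tau]$ and to $S^{-1}$ on $[\tau,\infty)$. So $(\tilde u,\tilde u)$ is admissible by Lemma 4, and likewise $(\tilde v,\tilde v)$. Hence
$$I(u)+I(v)=I(\tilde u)+I(\tilde v)\le2\sqrt M=2\sqrt{I(u)I(v)}.$$
This forces $I(u)=I(v)$, and then $S'(\tau)=-1$ by (9).

*The equation.* Write the graph of $S$ as $(t,s)=(y(x)+x,\,y(x)-x)$ with $x\in\mathbb R$. Then $|y'|<1$, $y'(0)=0$, and $y-|x|\to0$ at infinity. The last identity in (9) becomes
$$\frac{1-y'}{1+y'}=e^{-2x}\frac{u(t)^n}{v(s)^n}.$$
So $y$ is $C^2$, and logarithmic differentiation gives (2). Equation (2) is invariant under $x\mapsto-x$, so $y$ is even by uniqueness for the initial value problem. The last display and $u(t)v(s)=c(t,s)$ give $u=u_y$, and then $v=u^c=u_y$.

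The final assertion follows because every critical curve gives an admissible pair with product $\ell(y)^2$. ∎

Now let $\varphi$ be even, and put $u(t)=(|K_t|/\omega_n)^{1/n}$ and $v(s)=(|L_s|/\omega_n)^{1/n}$. By (5) and Blaschke–Santaló, $(u,v)$ is admissible. Therefore
$$P_\alpha(\varphi)=\omega_n^2I(u)I(v)\le M\omega_n^2.$$

Suppose equality holds. Then $(u,v)=(\lambda u_y,u_y/\lambda)$ with $\ell(y)^2=M$. For $s=S(t)$ we get $|K_t||L_s|=c(t,s)^n\omega_n^2$, so $K_t$ is an ellipsoid and $L_s=c(t,s)K_t^\circ$. By (5),
$$h_{K_r}(\theta)\le h_{K_t}(\theta)\,c(r,s)/c(t,s)\qquad\text{for all }r>0.$$
Thus the concave function $t\mapsto h_{K_t}(\theta)$ has logarithmic derivative $u_y'/u_y$ almost everywhere. It follows that $K_t=u_y(t)E$ for a single centered ellipsoid $E$, as claimed. Conversely, $P_\alpha(\varphi_y\circ\Lambda)=P_\alpha(\varphi_y)=\ell(y)^2\omega_n^2$. ∎

**The size of $M$.** Integrating $c(t,s)^ne^{-t-s}$ gives $M\le\sum_k\binom nk k!^2\alpha^{-k}$, as in [GSS]. Consecutive terms have ratio $(k+1)(n-k)/\alpha$. Hence $M\le1+2n/\alpha$ when $\alpha\ge2(n+1)^2$.

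## 4. Uniqueness for $\alpha\le\max(1,n/2)$

**Lemma 6.** In this range, every point $(t,s)=(y+x,y-x)$ of a critical curve satisfies $2t+s+t^2s/\alpha\ge2n$.

*Proof.* Let $n\ge2$. The function $y^2-x^2/2$ is positive and tends to infinity. Let $r^2$ be its minimum, with $r>0$. At a minimum point write $x^2=2wr^2$ and $y^2=(1+w)r^2$, where $0\le w<1$. There $yy'=x/2$ and $yy''\ge\frac12-y'^2$, so
$$\frac{yy''}{1-y'^2}\ge\frac1{2+w},\qquad y(y-xy')=r^2.$$
Multiplying (2) by $y$ and using $\alpha\le n/2$, we get
$$r\sqrt{1+w}\ge\frac1{2+w}+\frac{r^2}D,\qquad D=\frac12+\frac{(1-w)r^2}n.\tag{10}$$
Since $r\sqrt{1+w}-r^2/D\le(1+w)D/4$, this implies $(1+w)(2+w)D\ge4$. If $r^2\le n$, the left side is at most $\frac12(1+w)(2+w)(3-2w)$, which is less than $4$ by AM–GM. So $r>\sqrt n$.

Put $\varepsilon=n/(2r^2)<1$. Then $r^2/D=n/(1+\varepsilon-w)$, and
$$(1+\varepsilon-w)\sqrt{1+w}\le(1+\varepsilon-w)(1+w/2)\le1+\varepsilon.$$
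So (10) gives $r\ge\frac1{3\sqrt2}+\frac n{1+\varepsilon}$. Multiplying by $1+\varepsilon$ and using $r\varepsilon<\sqrt n/2$, we obtain
$$r>n-\tfrac12\sqrt n+0.23>2n/\sqrt7.$$
The last inequality holds at $n=2$, and the difference of its two sides increases with $n$. Finally, at every point of the curve,
$$(2t+s)^2=7(y^2-x^2/2)+(5t-s)^2/8\ge7r^2>4n^2.$$

Now let $n=1$ and $\alpha\le1$. Since $u_y$ increases, $\mu_y(t,\infty)\ge e^{-t}$, and hence $e^{-t}+e^{-s}\le1$. By AM–GM, $kt+s\ge\log((k+1)^{k+1}/k^k)$. For $k=1,2,3$ this gives
$$t+s>1.38,\qquad2t+s>1.9,\qquad3t+s>2.24.$$

- If $t\le\frac13$, then $s>1.24$ and $2t+s+t^2s>2.24-t+1.24t^2>2$.
- If $\frac13\le t\le\frac23$, then $2t+s+t^2s>1.9+t^2(1.9-2t)>2$.
- If $t\ge\frac23$, then $2t+s>2$. ∎

Take two critical curves, with involutions $S_i$. Let $f_i$ and $F_i$ be the densities and distribution functions of their measures. By (7),
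$$(\log f_i)'(t)=H(t,S_i(t)),\qquad H(t,s)=\frac{ns}{\alpha+ts}-1.$$
The map $\Theta=F_2^{-1}\circ F_1$ is $C^2$, and $\Theta\circ S_1=S_2\circ\Theta$. Also $\Theta(0+)=0$. Since $-\log(1-F_i(t))\sim t$ by (4), we have $\Theta(t)/t\to1$ at infinity.

Put $b=\alpha/n$, and suppose that $\lambda=\sup_t(\Theta(t)+b)/(t+b)>1$. The supremum is attained at some $t>0$, where $\Theta'=\lambda$ and $\Theta''\le0$. Let $s=S_1(t)$, $t_\kappa=\kappa(t+b)-b$ and $s_\kappa=\kappa(s+b)-b$. Then $\Theta(t)=t_\lambda$ and $\Theta(s)\le s_\lambda$. Differentiate $f_1=(f_2\circ\Theta)\Theta'$ logarithmically. As $H$ increases in its second variable,
$$H(t,s)=\lambda H(\Theta(t),\Theta(s))+\Theta''(t)/\lambda\le\lambda H(t_\lambda,s_\lambda).$$
On the other hand, direct computation gives
$$\frac d{d\kappa}\big[\kappa H(t_\kappa,s_\kappa)\big]=\frac{\alpha s_\kappa\,(2n-2t_\kappa-s_\kappa-t_\kappa^2s_\kappa/\alpha)}{(\alpha+t_\kappa s_\kappa)^2}.$$
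For $\kappa>1$ we have $t_\kappa>t$ and $s_\kappa>s$, so this is negative by Lemma 6. Hence $\lambda H(t_\lambda,s_\lambda)<H(t,s)$, a contradiction.

So $\Theta(t)\le t$ for all $t$. Exchanging the two curves shows that $\Theta$ is the identity, and $S_1=S_2$. ∎

## 5. Large $\alpha$ and centered functions

In Sections 5.1 and 5.2 we assume $\alpha\ge2(n+1)^2$, so that $\alpha\ge8n$. Fix a critical curve $y$ with involution $S$. Put $u_0=u_y$, $\mu=\mu_y$ and $\beta=u_0'/u_0$. The norms $\|\cdot\|_p$ refer to $\mu$.

### 5.1. Gaining one exponent

**Lemma 7.** We have $nt\beta(t)\le0.3$ for all $t$. Every admissible pair satisfies
$$\|u/u_0\|_{n+1}\,\|v/u_0\|_{n+1}\le1.$$

*Proof.* By (8), $ts=y^2-x^2$ attains a maximum $r^2$ on the curve. At a maximum point $yy'=x$ and $yy''\le1-y'^2$. Multiplying (2) by $y$ gives
$$r\le y\le1+\frac{nr^2}{\alpha+r^2}\le1+\frac{nr}{2\sqrt\alpha}\le1+\frac r{\sqrt8}.$$
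Hence $r^2\le2.4$, and $nt\beta\le nr^2/\alpha\le0.3$.

The law of $\rho=\sqrt t$ under $\mu$ has density $e^{-V(\rho)}$ proportional to $\rho\,u_0(\rho^2)^ne^{-\rho^2}$. Since $\beta'\le0$,
$$V''\ge2+\rho^{-2}-2n\beta(\rho^2)\ge2.$$
By Caffarelli's contraction theorem [C], the increasing map from the standard Gaussian measure to such a law is $2^{-1/2}$-Lipschitz. So the increasing map $\Phi$ from the standard Gaussian measure to $\mu$ satisfies $\Phi'\le\sqrt{2\Phi}$. It also satisfies $S(\Phi(X))=\Phi(-X)$.

For $X,Y\in\mathbb R$ put $t=\Phi(X)$, $s=\Phi(Y)$ and
$$\Delta(X,Y)=\log\frac{c(t,s)}{u_0(t)u_0(s)}\ge0.$$
Both $\Delta$ and its gradient vanish on the line $X+Y=0$. Since $z/(1+z^2)^2\le3\sqrt3/16$,
$$\Delta_{XY}=\frac{\alpha\,\Phi'(X)\Phi'(Y)}{(\alpha+ts)^2}\le\frac{2\alpha\sqrt{ts}}{(\alpha+ts)^2}\le\frac{3\sqrt3}{8\sqrt\alpha}\le\frac1{2(n+1)}.$$
Integrating over the triangle between $(X,Y)$ and that line gives $(n+1)\Delta\le(X+Y)^2/4$.

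Let $F=(u/u_0)^{n+1}\circ\Phi$ and $G=(v/u_0)^{n+1}\circ\Phi$. Admissibility now gives
$$F(X)e^{-X^2/2}\cdot G(-Y)e^{-Y^2/2}\le e^{-(X+Y)^2/4}.$$
By the Prékopa–Leindler inequality, the Gaussian means of $F$ and $G$ have product at most $1$. (This last step is Maurey's argument [M].) ∎

By Hölder's inequality, $I(u)I(v)\le I(u_0)^2$ for every admissible pair, with equality only if $u/u_0$ is constant. So every critical curve has $\ell(y)^2=M$, and any two have proportional profiles. By (7) they coincide. This completes the proof of Theorem 1(b).

### 5.2. The sharp centered inequality

**Lemma 8.** Let $U=u_0/\int u_0\,d\mu$. If $a\ge0$, $0<\|a\|_{n+1}\le1$, and $w<n$ is real, then
$$\int a^n\,d\mu+w\int Ua^{n+1}d\mu\le(1-w/n)^{-n}.$$
Equality holds only if $w=0$ and $a=1$ almost everywhere.

*Proof.* We first bound the oscillation of $U$. Let $f$ be the density of $\mu$, so $f'=(n\beta-1)f$. Integrating $(tf)'$ gives
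$$\int S\,d\mu=\int t\,d\mu=1+\int nt\beta\,d\mu\le1.3.$$
Integrating $f'$, and using $\beta\le S/\alpha$ and $I(u_0)=\sqrt M\ge1$, gives
$$u_0(0+)^n\ge f(0+)\ge1-1.3\,n/\alpha.$$
By (8), the ratio $R=\sup u_0/\inf u_0$ equals $u_0(0+)^{-2}$. Hence $\log R\le3.2/\alpha\le1.6/(n+1)^2\le0.4$, and
$$\sup U-\inf U\le R-1\le2/(n+1)^2.$$

Put $b=\|a\|_{n+1}$ and $g=(a/b)^{n+1}$, and set
$$A=\int g^{n/(n+1)}d\mu,\qquad\kappa=\int Ug\,d\mu,\qquad d=\tfrac12\int|g-1|\,d\mu.$$
By Cauchy–Schwarz, $(\int\sqrt g\,d\mu)^2\le\int\min(g,1)\,d\mu\int\max(g,1)\,d\mu=1-d^2$. By Hölder,
$$A\le\Big(\int\sqrt g\,d\mu\Big)^{2/(n+1)}\le1-\frac{d^2}{n+1}.$$
The oscillation bound gives $(\kappa-1)^2\le4d^2/(n+1)^4\le d^2/(2(n+1))$.

The left side in the lemma equals $b^n(A+wb\kappa)$, and we may assume it is positive. By AM–GM, $b\le1$ and $\log\kappa\le\kappa-1$,
$$b^n(A+wb\kappa)\Big(1-\frac wn\Big)^n\le\kappa^{-n}\Big(\frac{A+nb\kappa}{n+1}\Big)^{n+1}\le\kappa e^{A/\kappa-1}\le\exp\frac{(\kappa-1)^2-(1-A)}\kappa\le1.$$
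Equality forces $d=0$, then $b=1$, and then $w=0$. ∎

Let $\varphi$ be centered. Let $D$ be the convex hull of the star body with radial function $\eta\mapsto I(v_\eta)^{1/n}$. By (6), $|D|\ge\int e^{-\psi}$. Put
$$a_\theta=I(u_0)^{-1/n}\,h_D(\theta)\,u_\theta/u_0.$$
By (5), the pair $(u_\theta,\langle\theta,\eta\rangle v_\eta)$ is admissible whenever $\langle\theta,\eta\rangle>0$. Apply Lemma 7, use
$$\|v_\eta/u_0\|_{n+1}\ge\|v_\eta/u_0\|_n=\big(I(v_\eta)/I(u_0)\big)^{1/n},$$
and take the supremum over $\eta$. This gives $\|a_\theta\|_{n+1}\le1$.

In polar coordinates the centering condition reads $\int\theta\int_0^\infty u_\theta^{n+1}e^{-t}dt\,d\sigma=0$. Equivalently,
$$\int\theta\,h_D(\theta)^{-n-1}\Big(\int Ua_\theta^{n+1}d\mu\Big)d\sigma(\theta)=0.$$
Let $z$ be the Santaló point of $D$, and put $w_\theta=n\langle\theta,z\rangle/h_D(\theta)<n$. By (6), the last identity and Lemma 8,
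$$\begin{aligned}\int e^{-\varphi}&=M\omega_n\int h_D^{-n}\Big(\int a_\theta^nd\mu+w_\theta\int Ua_\theta^{n+1}d\mu\Big)d\sigma\\&\le M\omega_n\int\big(h_D(\theta)-\langle\theta,z\rangle\big)^{-n}d\sigma=M\,|(D-z)^\circ|\le\frac{M\omega_n^2}{|D|}.\end{aligned}$$
Thus $P_\alpha(\varphi)\le M\omega_n^2$.

If equality holds, then $z=0$, $D$ is a centered ellipsoid, and $a_\theta=1$ for almost every $\theta$. So $K_t=I(u_0)^{1/n}u_0(t)D^\circ$, as required.

### 5.3. The factor $e$ for all $\alpha$

Every profile satisfies the Berwald-type inequality
$$\Big(\int_0^\infty u^{n+1}e^{-t}dt\Big)^{1/(n+1)}\le C_nI(u)^{1/n},\qquad C_n=\frac{(n+1)!^{1/(n+1)}}{n!^{1/n}}.$$
To see this, choose $\lambda$ with $I(\lambda t)=I(u)$. There is $t_0$ with $u\ge\lambda t$ on $(0,t_0]$ and $u\le\lambda t$ on $[t_0,\infty)$. Since $u$ is nondecreasing,
$$u^{n+1}-(\lambda t)^{n+1}\le\tfrac{n+1}n\lambda t_0\big(u^n-(\lambda t)^n\big)$$
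everywhere. Integrating against $e^{-t}$ proves the inequality.

Let $Q$ be the star body with radial function $(\int_0^\infty u_\theta^{n+1}e^{-t}dt)^{1/(n+1)}$. This is Ball's body of order $n+1$ of the log-concave function $e^{-\varphi}$, so it is convex [B; BGVV, §2.5]. Its barycenter is $0$ because $\varphi$ is centered, and $|Q|\ge\int e^{-\varphi}$ by Hölder.

Define $D$ as in Section 5.2. Proposition 5, applied to the pairs $(u_\theta,\langle\theta,\eta\rangle v_\eta)$, gives $D\subset C_nM^{1/n}Q^\circ$. Hence
$$P_\alpha(\varphi)\le|Q||D|\le C_n^nM\omega_n^2,\qquad C_n^n=\frac{n+1}{(n+1)!^{1/(n+1)}}<e.$$
This proves Theorem 2. ∎

## 6. Proof of Theorem 3

For $A,B>0$, (5) gives the implication
$$h_{K_t}(\theta)\le A+Bt\ \text{ for all }t\quad\Longrightarrow\quad v_\theta(\alpha B/A)\ge1/A.\tag{11}$$
When $A$ or $B$ vanishes below, we increase it slightly and pass to the limit.

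### 6.1. Part (a)

Put $J_t(\varphi)=\int(1+t\varphi/\alpha)^{-n-1}$. Applying (11) to a supporting line of the profile $r\mapsto h_{K_r}(\theta)$ at $r=t$ gives
$$1/h_{K_t}(\theta)\le\sup_sv_\theta(s)/c(t,s).$$
By convexity, $\psi(r\theta)\le sr/v_\theta(s)$ for $0\le r\le v_\theta(s)$. Therefore
$$\int_0^\infty\frac{nr^{n-1}dr}{(1+t\psi(r\theta)/\alpha)^{n+1}}\ge v_\theta(s)^n\int_0^1\frac{nr^{n-1}dr}{(1+rts/\alpha)^{n+1}}=\frac{v_\theta(s)^n}{c(t,s)^n}.$$
Taking the supremum over $s$ and integrating over $\theta$ gives $J_t(\psi)\ge|K_t^\circ|$. Symmetrically, $J_t(\varphi)\ge|L_t^\circ|$. By AM–GM,
$$\frac{|K_t|+J_t(\varphi)}2\cdot\frac{|L_t|+J_t(\psi)}2\ge\sqrt{|K_t||K_t^\circ||L_t||L_t^\circ|}\ge m.$$

Let $T$ be uniformly distributed on $[\frac14,\frac74]$. By Cauchy–Schwarz, it suffices to prove the following inequality and apply it to both $\varphi$ and $\psi$:
$$\mathbb E\big[|K_T|+J_T(\varphi)\big]\le2\int e^{-\varphi},\quad\text{with equality only if }e^{-\varphi}\text{ is an indicator.}\tag{12}$$
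Put
$$k(z)=2e^{-z}-\mathbb P(T\ge z)-\mathbb E(1+Tz/\alpha)^{-n-1},$$
$$G(r)=\int_0^rnz^{n-1}k(z)\,dz=2\gamma(r)-\mathbb E\min(T,r)^n-\mathbb E\Big(\frac r{1+Tr/\alpha}\Big)^n.$$

**Lemma 9.** $G(r)>0$ for $0<r\le\infty$.

*Proof.* We first show that $k>0$ on $(0,5]$. Since $\alpha\le(n+1)/3$ and $n\ge2$, Bernoulli's inequality gives
$$\mathbb E(1+Tz/\alpha)^{-n-1}\le q(z):=\mathbb E(1+Tz)^{-3}=\frac{1+z}{(1+2z+7z^2/16)^2}.$$
Both $q$ and $e^zq$ are convex, being averages of log-convex functions. At $z=\frac14,\frac12,\frac74,5$ the values of $q$ are less than $0.536,\ 0.338,\ 0.081,\ 0.0125$ respectively.

- On $[0,\frac14]$, the convex function $e^z(1+q)$ equals $2$ at $0$ and is less than $1.98$ at $\frac14$.
- On $[\frac14,\frac12]$, the convex function $(7-4z)/6+q$ has endpoint values below $1.536$ and $1.172$. The tangent to $2e^{-z}$ at $\frac38$ has endpoint values above $1.546$ and $1.202$.
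- On $[\frac12,\frac74]$, we have $e^z(7-4z)/6\le\frac23e^{3/4}<1.42$ and $e^zq<0.56$.
- On $[\frac74,5]$, we have $e^zq<1.86$.

So $G>0$ on $(0,5]$. Now let $r\ge5$. We use the bound $\gamma(r)\ge z^ne^{-z}$, valid for $z\le r$.

Suppose $\alpha\le1$. Then $G(r)\ge2\gamma(5)-\mathbb E(T^n+T^{-n})$. For $n=2,3,4,5$ the expectation is less than $3.5,\ 7,\ 17,\ 46$, while $2\gamma(5)$ exceeds $3.8,\ 10,\ 35,\ 134$. For $n\ge6$,
$$\mathbb E(T^n+T^{-n})\le\frac{(7/4)^n}6+\frac{4^n}{6(n-1)}<0.035\cdot4^n<2e^{-4}4^n\le2\gamma(5).$$

Suppose $1<\alpha\le n/11$. Then $T/\alpha\ge e/n$. We have $(r/(1+er/n))^n\le\gamma(r)$: for $r\le n$ this follows from $e^{r/n}\le1+er/n$, and for $r\ge n$ from $\gamma(r)\ge(n/e)^n$. Hence
$$G(r)\ge\gamma(r)-(7/4)^n\ge4^ne^{-4}-(7/4)^n>0.\qquad∎$$

The right side of (12) minus the left side is $\int k(\varphi)$. Since $k(0)=k(\infty)=0$, polar coordinates give
$$\int k(\varphi)=\omega_n\int\!\!\int_0^\infty nz^{n-1}k(z)\,\big(u_\theta(z)/z\big)^{n-1}u_\theta'(z)\,dz\,d\sigma.$$
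The integral converges absolutely because $k(z)=O(z^{-n-1})$. The weight $(u_\theta/z)^{n-1}u_\theta'$ is nonnegative and nonincreasing, so it is a mixture of indicators of intervals $(0,r)$ with $r\le\infty$. By Lemma 9, the inner integral is positive unless $u_\theta$ is constant. This proves (12).

If $e^{-\varphi}$ is the indicator of $K$, then $P_\alpha(\varphi)=|K||K^\circ|$. This completes part (a).

**Remark.** The range of $\alpha$ in (a) has the right order. For $K_t=(1+\varepsilon t)K$ we have $L_s=\min(1,s/(\alpha\varepsilon))K^\circ$, and so
$$P_\alpha(\varphi)=|K||K^\circ|\Big(1+n\varepsilon\big(1-\tfrac\alpha{n+1}\big)+O(\varepsilon^2)\Big).$$
Thus the conclusion of (a) fails for $\alpha>n+1$.

### 6.2. Part (b)

Put $N(t)=\sqrt{1+t^2/\alpha}$. Let $K$ and $L$ be the closures of $\bigcup_tK_t/N(t)$ and $\bigcup_sL_s/N(s)$. They are bounded by (4).

They are also convex. Indeed, a convex combination of points $\xi_i/N(t_i)$ with $\xi_i\in K_{t_i}$ can be written as $\sum p_i\xi_i/\sum p_iN(t_i)$ for a probability vector $(p_i)$. With $\bar t=\sum p_it_i$, the numerator lies in $K_{\bar t}$ and the denominator is at least $N(\bar t)$.

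Next, $K^\circ\subset L$. The concave function $h_{K_t}(\theta)$ lies below the convex function $h_K(\theta)N(t)$, so some affine function $A+Bt$ lies between them. Then $A,B\ge0$ and $A^2+\alpha B^2\le h_K(\theta)^2$. By (11), the radial function of $L$ at $\theta$ is at least $(A^2+\alpha B^2)^{-1/2}\ge1/h_K(\theta)$. Hence $|K||L|\ge m$.

By (4), every profile satisfies
$$I(u)\ge W(r)\Big(\frac{u(r)}{N(r)}\Big)^n\ \text{ for all }r>0,\qquad W(r)=\gamma(r)\big(r^{-2}+\alpha^{-1}\big)^{n/2}.$$
So (6) gives $\int e^{-\varphi}\ge|K|\inf W$, and likewise for $\psi$ and $L$. Thus for every $\alpha>0$,
$$P_\alpha(\varphi)\ge m\,(\inf W)^2.$$
If $\alpha>\alpha_n$, then $W(r)>W(\infty)=n!\,\alpha^{-n/2}$ for all $r\in[0,\infty)$. At $r=0$ this holds because $W(0+)=1$ and $\alpha_n\ge n!^{2/n}$. The inequality in (b) follows.

If equality holds, then $I(u_\theta)=W(\infty)\sup_r(u_\theta(r)/N(r))^n$ for almost every $\theta$. The supremum can then be approached only as $r\to\infty$. So $I(u_\theta)=n!\,\lambda^n$, where $\lambda=\lim_{r\to\infty}u_\theta(r)/r$. Since $u_\theta(t)\ge\lambda t$, the profile $u_\theta$ is linear, and $\varphi$ is a gauge. Conversely, the gauge of a body $K$ has $P_\alpha=n!^2\alpha^{-n}|K||K^\circ|$.

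It remains to estimate $\alpha_n$. Jensen's inequality gives $\gamma(r)\ge r^ne^{-nr/(n+1)}$. So for $r=(n+1)z$ with $z\le1$, the expression defining $\alpha_n$ is at most
$$n!^{2/n}e^{2z}-(n+1)^2z^2\le\tfrac{e^2}4(n+1)^2.$$

For $r\ge n+1$ put $p=\gamma(r)/n!$, the distribution function of the Gamma law with shape $n$. The median of this law is less than its mean $n$, so $p\ge\gamma(n+1)/n!>\frac12$. Markov's inequality gives $1-p\le n(n+1)/r^2$. Hence
$$r^2(p^{-2/n}-1)\le\frac{r^2(1-p)(1+p)}{np^2}\le(n+1)\frac{1+p}{p^2},$$
and the supremum over this range is less than $6(n+1)$.

The two bounds give $\alpha_n<2(n+1)^2$ for $n\ge2$. With Stirling's formula they also give
$$\limsup\alpha_n/n^2\le\max_{0\le z\le1}(e^{2z-2}-z^2)=0.1619\ldots\qquad∎$$

## References

[A] S. Artstein-Avidan, *A sharp Santaló inequality in a slab with centrally symmetric sections*, arXiv:2609.38041.

[AM] S. Artstein-Avidan, V. Milman, *Hidden structures in the class of convex functions and a new duality transform*, J. Eur. Math. Soc. 13 (2011).

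[AS] S. Artstein-Avidan, B. Slomka, *A note on Santaló inequality for the polarity transform and its reverse*, arXiv:1303.3114.

[B] K. Ball, *Logarithmically concave functions and sections of convex sets in $\mathbb R^n$*, Studia Math. 88 (1988).

[BGVV] S. Brazitikos, A. Giannopoulos, P. Valettas, B.-H. Vritsiou, *Geometry of Isotropic Convex Bodies*, AMS, 2014.

[C] L. Caffarelli, *Monotonicity properties of optimal transportation and the FKG and related inequalities*, Comm. Math. Phys. 214 (2000).

[DMR] D. Duggal, J. Melbourne, C. Roberto, *Rearrangements and infimum convolutions*, arXiv:2508.07983.

[FM] M. Fradelizi, M. Meyer, *Some functional inverse Santaló inequalities*, Adv. Math. 218 (2008).

[FS] D. Florentin, A. Segal, *A Santaló-type inequality for the $\mathcal J$ transform*, arXiv:1910.10260.

[GSS] S. Gilboa, A. Segal, B. Slomka, *The scaled polarity transform and related inequalities*, arXiv:2502.11524.

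[L] B. Li, *The existence of extremizers of Blaschke–Santaló type inequalities*, arXiv:2002.02754.

[M] B. Maurey, *Some deviation inequalities*, Geom. Funct. Anal. 1 (1991).

[MP] M. Meyer, A. Pajor, *On the Blaschke–Santaló inequality*, Arch. Math. 55 (1990).

[O] OpenAI, *The symmetric Mahler conjecture and its equality cases* and *The Mahler conjecture for general convex bodies*, preprints, 2026, github.com/openai/math.
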